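\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BE}{\textnormal{BE}}
\newcommand{\Ind}{\textnormal{Ind}}
\newcommand{\Null}{\textnormal{Null}}
\newcommand{\Ric}{\textnormal{Ric}}
\newcommand{\Rm}{\textnormal{Rm}}
\newcommand{\Area}{\textnormal{Area}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tu}{\tilde{u}}
\numberwithin{equation}{section}

\title[Second Variation of the Balanced Energy]{Sharp Second Variation and Rigidity for the Allen--Cahn Balanced Energy}
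\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the sharp asymptotics of the second variation of the balanced energy $\BE_\eps$ of Marx-Kuo and Melo Silva. At a critical hypersurface it is an explicit nonlinear function of the Jacobi operator, up to an error of the optimal order $\eps^2$, uniformly over all variations. It suffices that the hypersurface has bounded curvature and normal injectivity radius at least $\sqrt2\,\eps|\log\eps|$, and the constant $\sqrt2$ is sharp. This corrects and improves the known expansion, whose error is $\eps^{1/2}$. We also show that the $\BE_\eps$ and Allen--Cahn indices and nullities agree for every $\eps$. Finally, we prove the rigidity statement that Marx-Kuo and Melo Silva asked for in $3$-manifolds of nonnegative scalar curvature: for small $\eps$, a stable nodal torus of bounded curvature and area forces the manifold to be a flat $T^2\times\R$.
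\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a closed Riemannian manifold $(M^n,g)$, $n\ge2$, consider the Allen--Cahn energy
\[
E_\eps(u)=\int_M\frac\eps2|\nabla u|^2+\frac1\eps W(u),\qquad W(u)=\frac{(1-u^2)^2}{4},
\]
and its Euler--Lagrange equation
\begin{equation}\label{AC}
\eps^2\Delta_gu=W'(u).
\end{equation}
As $\eps\to0$ the energy $\Gamma$-converges to $\sigma=2\sqrt2/3$ times perimeter \cite{MM}, and every nondegenerate separating minimal hypersurface is a limit of nodal sets of solutions \cite{PR}.

Marx-Kuo and Melo Silva \cite{MS} turned $E_\eps$ into a functional of the nodal set. Their \textbf{balanced energy} $\BE_\eps(Y)$ is the least energy of a function vanishing on a separating hypersurface $Y$. Using the expansions of \cite{MK}, they compare its second variation with that of area. Their main theorem asserts that, at a critical point of bounded geometry,
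\begin{equation}\label{old}
\big|\BE_\eps''(f)-\sigma D^2A(f)\big|\le K\eps^{1/2}\|f\|_{H^1(Y)}^2 .
\end{equation}
They deduce that a stable critical torus in a $3$-manifold of nonnegative scalar curvature has $\|A_Y\|_{L^2}^2\le K\eps^{1/2}$, and they ask for a true rigidity statement in place of this one \cite[\S10.3]{MS}.

In this paper we find the optimal form of \eqref{old} and prove the rigidity statement. The estimate \eqref{old} cannot hold for all $f$ as written, because $\BE_\eps''$ is a form of order one while $D^2A$ has order two. The correct leading term passes from one order to the other at frequency $1/\eps$. With that term, the error is $\eps^2$.

Second variations of $E_\eps$ and of area have also been compared through spectral estimates \cite{Chen}, inner variations \cite{Le,Gaspar}, and semicontinuity of the index \cite{Hiesmayr,Gaspar}. Closest to our setting is the work of Chodosh and Mantoulidis \cite[\S5]{CM} on multiplicity one limits, which builds on the estimates of Wang and Wei (see \cite{WW}). These results concern fixed variations or the low part of the spectrum. We know of no earlier estimate for $\BE_\eps''$ that holds at all frequencies or has the optimal order. For a flat interface, the function that appears in our leading term is known in the physics literature as an inverse correlation function (see \cite{Parry}).

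Our rigidity proof combines the Sternberg--Zumbrun identity \cite{SZ} with the Schoen--Yau rearrangement \cite{SY}. The idea of applying Gauss--Bonnet on every level set of a solution comes from Stern's work on harmonic maps \cite{Stern}. Gauss--Bonnet on level sets also enters the recent classification of stable solutions of \eqref{AC} in $\R^3$ \cite{LLWWWW,CFFFS}, which we do not use.

\section{Results and Overview}

Let $Y$ be a critical point of $\BE_\eps$ with unit normal $\nu$ and normal injectivity radius $\rho$. It need not be connected. Write
\[
J_Y=\Delta_Y+|A_Y|^2+\Ric(\nu,\nu),\qquad -J_Ye_j=\lambda_je_j,\qquad f=\sum_jf_je_j,
\]
where $\{e_j\}$ is an orthonormal basis of $L^2(Y)$. As in \cite{MS}, we set $D^2A(f)=\sum\lambda_jf_j^2$. Define
\begin{equation}\label{defm}
m(\lambda)=\lambda\,\frac{\sqrt{1+\lambda/2}}{1+2\lambda/3},\qquad
m_\eps(\lambda)=\frac{m(\eps^2\lambda)}{\eps^2},\qquad
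\eta=\eps^2\big(1+\|A_Y\|_{L^\infty}^2\big)+e^{-\sqrt2\rho/\eps}.
\end{equation}
The error in our main result depends on the geometry of $Y$ only through the number $\eta$.

\begin{theorem}\label{Main}
There are $\eta_0,K>0$, depending only on $(M,g)$, with the following property. If $Y$ is a critical point of $\BE_\eps$ with $\eta\le\eta_0$, then for all $f\in H^{1/2}(Y)$,
\begin{equation}\label{MainEq}
\Big|\BE_\eps''(f)-\sigma\sum_jm_\eps(\lambda_j)f_j^2\Big|
\le K\eta\sum_j\Big(|m_\eps(\lambda_j)|+\frac{\eta}{\eps^2}\Big)f_j^2 .
\end{equation}
\end{theorem}

In \cite{MS}, bounded geometry means a H\"older bound on $A_Y$ and a lower bound on $\rho$ that is independent of $\eps$. The next statement needs less. In particular, it allows distinct sheets of $Y$ to collapse onto one another as $\eps\to0$.

\begin{corollary}\label{Rates}
Given $\Lambda$, there are $\eps_0,K>0$ such that, if $\eps<\eps_0$ and $Y$ is a critical point of $\BE_\eps$ with $|A_Y|\le\Lambda$ and $\rho\ge\sqrt2\,\eps|\log\eps|$, then
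\begin{align}
\Big|\BE_\eps''(f)-\sigma\sum_jm_\eps(\lambda_j)f_j^2\Big|&\le K\eps^2\|f\|_{H^1}^2,\label{R1}\\
\big|\BE_\eps''(f)-\sigma D^2A(f)\big|&\le K\eps^{2s-2}\|f\|_{H^s}^2\qquad(1\le s\le2),\label{R2}\\
\BE_\eps''(f)-\sigma D^2A(f)&\le K\eps^2\|f\|_{H^1}^2.\label{R3}
\end{align}
\end{corollary}

The powers of $\eps$ and the separation threshold are optimal.

\begin{proposition}\label{Sharp}\leavevmode
\begin{enumerate}
\item For every $\eps$ and every critical point $Y$,
\[
\lim_{j\to\infty}\frac{\BE_\eps''(e_j)-\sigma D^2A(e_j)}{\|e_j\|_{H^1}^2}=-\sigma .
\]
\item There are a fixed $(M,g)$ and a fixed $Y$, critical for all small $\eps$, with $J_Y1=0$ and $\BE_\eps''(1)\le-c\eps^2$. For this $Y$, the exponent in \eqref{R2} cannot be increased for any $s\in[1,2]$.
\item Let $Y$ be an even number of equally spaced parallel coordinate tori in $\R^n/\Z^n$, with $\rho/\eps$ large. Then $Y$ is critical, $J_Y1=0$, and
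\[
\BE_\eps''(1)\le-c\,\eps^{-2}e^{-2\sqrt2\rho/\eps}\Area(Y).
\]
\end{enumerate}
\end{proposition}

\begin{remark}
By (1), the lower bound for $\BE_\eps''$ contained in \eqref{old} fails. The upper bound, which is what the applications in \cite{MS} use, is true and improves to \eqref{R3}. By (2) and (3), both summands of $\eta$ are needed in the error $\eta^2\eps^{-2}\|f\|_{L^2}^2$ of \eqref{MainEq}. By (3), \eqref{R1} fails if $\sqrt2$ is replaced by a smaller constant.
\end{remark}

We next turn to the index. Let $u$ be the solution of \eqref{AC} associated with $Y$. The following was shown in \cite[\S7]{MS} for bounded geometry and small $\eps$.

\begin{theorem}\label{Index}
For every $\eps>0$ and every critical point $Y$ of $\BE_\eps$,
\[
\Ind_{AC_\eps}(u)=\Ind_{\BE_\eps}(Y),\qquad\Null_{AC_\eps}(u)=\Null_{\BE_\eps}(Y).
\]
\end{theorem}

\begin{corollary}\label{Window}
In the setting of Theorem \ref{Main},
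\[
\#\{j:\lambda_j<-K\eta^2\eps^{-2}\}\le\Ind_{AC_\eps}(u)\le\Ind_{AC_\eps}(u)+\Null_{AC_\eps}(u)\le\#\{j:\lambda_j\le K\eta^2\eps^{-2}\}.
\]
\end{corollary}

Our last result is the rigidity theorem. Here $M$ may be noncompact, and a solution is called stable if the second variation of $E_\eps$ is nonnegative on $C_c^\infty(M)$.

\begin{theorem}\label{Rigidity}
Let $(M^3,g)$ be complete and connected, with scalar curvature $S\ge0$, positive injectivity radius, and $\nabla^k\Rm$ bounded for each $k\ge0$. Given $\Lambda$, there is $\eps_0>0$ with the following property. Let $u:M\to[-1,1]$ be a stable solution of \eqref{AC} with $\eps<\eps_0$. Let $Y$ be a compact component of $u^{-1}(0)$ on which $\nabla u\ne0$, with $|A_Y|\le\Lambda$ and $\Area(Y)\le\Lambda$. If $\chi(Y)\le0$, then $Y$ is flat, $M$ is isometric to $Y\times\R$, and
\[
u(y,t)=\tanh\big(t/(\sqrt2\eps)\big).
\]
\end{theorem}

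\begin{corollary}\label{Spheres}
Let $M^3$ be closed and oriented with $S\ge0$, and let $E_0>0$. For $\eps<\eps_0(M,g,E_0)$, every stable critical point $Y$ of $\BE_\eps$ with $\BE_\eps(Y)\le E_0$ is a union of spheres.
\end{corollary}

\begin{remark}
This is more rigid than the corresponding theorem for minimal surfaces. A two-sided stable minimal torus is flat and totally geodesic \cite{FCS}, but such tori exist in $S^2\times S^1$ when $S^2$ is convex and cylindrical near its equator. The splitting theorem of Cai and Galloway \cite{CG} needs the torus to minimize area. For \eqref{AC}, stability is enough, because the exponential tails of $u$ detect the geometry far from $Y$. No expansion in powers of $\eps$ sees these tails, so Theorem \ref{Rigidity} needs a separate argument. We do not treat noncompact $Y$, which is also asked about in \cite[\S10.3]{MS}.
\end{remark}

\subsection{Paper Organization}
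\begin{itemize}
\item \S\ref{Prelim} fixes notation and collects the basic identities.
\item \S\ref{IndexSec} writes $\BE_\eps''$ as a minimum and proves Theorem \ref{Index}.
\item \S\ref{EstSec} estimates $u$ in terms of $\eta$, and \S\ref{MainSec} proves Theorem \ref{Main}.
\item \S\ref{AppSec} proves Corollaries \ref{Rates} and \ref{Window} and Proposition \ref{Sharp}.
\item \S\ref{RigSec} proves Theorem \ref{Rigidity} and Corollary \ref{Spheres}.
\item The appendix, \S\ref{Appendix}, contains two one-dimensional computations.
\end{itemize}

\section{Notation and Preliminaries}\label{Prelim}

The letters $K$ and $c$ denote large and small positive constants that may change from line to line. Let $h(t)=\tanh(t/\sqrt2)$, so that
\[
h'=\frac{1-h^2}{\sqrt2},\qquad h''=W'(h)=-\sqrt2hh',\qquad\int_\R(h')^2=\sigma,
\]
and $h'$ is comparable to $e^{-\sqrt2|t|}$. We use the norms $\|f\|_{H^s}^2=\sum(1+|\lambda_j|)^sf_j^2$ on $Y$. For $0\le s\le2$ they are equivalent to $\|(1-\Delta_Y)^{s/2}f\|_{L^2}^2$, with constants depending only on bounds for $|A_Y|$ and $|\Ric|$.

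\subsection{The balanced energy}
Let $Y$ be a smooth closed hypersurface with $M=M^+\sqcup_YM^-$, and let $\nu$ point into $M^+$. As in \cite{MS}, we assume that every component of $M^\pm$ has first Dirichlet eigenvalue less than $\eps^{-2}$. By \cite{BO} there are unique solutions $u^\pm$ of \eqref{AC} on $M^\pm$ with $0<\pm u^\pm<1$ and zero boundary values, and they minimize energy. By definition, $\BE_\eps(Y)$ is the sum of their energies.

By the first variation formula \cite[\S5]{MS}, $Y$ is critical exactly when $u^+$ and $u^-$ glue to a smooth solution $u$ on $M$. Then $Y=u^{-1}(0)$, and $u_\nu>0$ by the Hopf lemma. We write $\BE_\eps''(f)$ for the second derivative at $r=0$ of $\BE_\eps$ along $\exp_Y(rf\nu)$.

\subsection{Rescaling}
Replacing $g$ by $\eps^{-2}g$ turns \eqref{AC} into
\begin{equation}\label{AC1}
\Delta u=W'(u).
\end{equation}
For a fixed function $f$, it multiplies $\lambda_j$ by $\eps^2$, $f_j^2$ by $\eps^{1-n}$, and the second variation by $\eps^{3-n}$. \emph{Unless stated otherwise, we work in the rescaled metric} and write $\BE''$ for the rescaled second variation. Set
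\[
L=\Delta-W''(u),\qquad Q(\xi)=\int_M|\nabla\xi|^2+W''(u)\xi^2 .
\]
If $G$ is Lipschitz and $v$ is smooth near the support of $G$, integration by parts gives
\begin{align}
Q(vG)&=\int v^2|\nabla G|^2-G^2\,vLv,\label{GS1}\\
Q(vG,\psi)&=\int\langle\nabla G,\,v\nabla\psi-\psi\nabla v\rangle-G\psi\,Lv.\label{GS2}
\end{align}
If $u$ solves \eqref{AC1} and $|u|<1$, then its \emph{phase} $U=h^{-1}(u)$ satisfies
\begin{equation}\label{Phase}
\Delta U=\sqrt2\,u\,(|\nabla U|^2-1).
\end{equation}

\subsection{Fermi coordinates}
In the coordinates $\exp_y(t\nu)$ we have $g=dt^2+g_t$ and $\Delta=\partial_t^2+H_t\partial_t+\Delta_t$. Here $A_t=\nabla^2t$ and $H_t=\Delta t$ are the second fundamental form and mean curvature of the level $Y_t$. We write $\nabla^T$ for the gradient along $Y_t$. The Riccati equation and its trace are
\begin{equation}\label{Riccati}
\nabla_{\partial_t}A_t+A_t^2+\Rm(\cdot,\partial_t)\partial_t=0,\qquad
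\partial_tH_t=-V_t,\quad V_t:=|A_t|^2+\Ric(\partial_t,\partial_t).
\end{equation}
Since $\partial_tg_t=2A_t$, we have $(\partial_t\Delta_t)u=-2\dv_t(A_t\nabla^Tu)+\langle\nabla^TH_t,\nabla^Tu\rangle$. Differentiating \eqref{AC1} in $t$ therefore gives
\begin{equation}\label{Lut}
Lu_t=V_tu_t+\cE,\qquad\cE=\dv_t\big((2A_t-H_t)\nabla^Tu\big)+H_t\Delta_tu .
\end{equation}

\subsection{Comparison and barriers}
We use the standard \emph{comparison principle} for \eqref{AC1}. On a compact connected domain with smooth nonempty boundary, let $\underline v$ be a subsolution and let $\overline v$ be a supersolution that is positive in the interior. If $\underline v\le\overline v$ on the boundary, then $\underline v\le\overline v$ everywhere. Indeed, $\mu\overline v$ is a strict supersolution for $\mu>1$ and lies above $\underline v$ for large $\mu$. The strong maximum principle and the Hopf lemma let one decrease $\mu$ to $1$. The following consequence is proved in \S\ref{BarrierProof}.

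\begin{lemma}\label{Barrier}
Let $Y$ be closed and give $Y\times[0,T]$ a metric $dt^2+g_t$ with $|H_t|\le\alpha(t)\le\theta\le1/40$, where $\alpha$ is continuous. There is a nondecreasing function $b$ with
\[
0\le b(t)\le\min\Big\{17\,\theta t,\ 15\,\theta+2\int_0^T\alpha\Big\}
\]
such that every solution $v$ of \eqref{AC1} with $v=0$ at $t=0$ and $0<v\le1$ for $t>0$ satisfies
\[
\Big(\min_{t=T}v\Big)\,h(t-b(t))\le v\le\frac{h(t+b(t))}{h(T+b(T))}.
\]
\end{lemma}

\section{Index and Nullity}\label{IndexSec}

Let $Y$ be any critical point, and let $H^1_Y$ be the space of $H^1(M)$ functions with zero trace on $Y$.

\begin{proposition}\label{MinProp}
The form $Q$ is coercive on $H_Y^1$, and
\begin{equation}\label{Picone}
Q(\psi)\ge2\int_Mu^2\psi^2\qquad\text{for all }\psi\in H_Y^1.
\end{equation}
Moreover,
\begin{equation}\label{MinEq}
\BE''(f)=\min\big\{Q(\xi):\xi\in H^1(M),\ \xi|_Y=fu_\nu\big\}.
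\end{equation}
In particular, $\BE''$ extends to a bounded quadratic form on $H^{1/2}(Y)$.
\end{proposition}

\begin{proof}
We have $Lu=-2u^3$. For $\psi\in C_c^\infty(M\setminus Y)$, \eqref{GS1} with $v=u$ and $G=\psi/u$ gives \eqref{Picone}, and the general case follows by density. So the first Dirichlet eigenvalue of $-L$ on $M^\pm$ is positive, which gives coercivity.

By the implicit function theorem, $u^\pm$ then depend smoothly on the hypersurface. This is all that is needed to differentiate the first variation as in \cite[\S6]{MS}. The result is
\[
\BE''(f)=\int_Yfu_\nu(\dot u^+_\nu-\dot u^-_\nu),\qquad\text{where }L\dot u^\pm=0\text{ in }M^\pm,\quad\dot u^\pm|_Y=-fu_\nu .
\]
By Green's formula the integral equals $Q(\dot u)$, and $Q(\dot u,\psi)=0$ for $\psi\in H_Y^1$. Thus $Q(-\dot u+\psi)=Q(\dot u)+Q(\psi)\ge Q(\dot u)$, which is \eqref{MinEq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Index}]
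With coercivity known, the splitting argument of \cite[\S7]{MS} applies (compare \cite{Friedlander}). Let $\mathcal H$ be the space of $H^1(M)$ solutions of $L\xi=0$ in $M\setminus Y$. Then $H^1(M)=H_Y^1\oplus\mathcal H$, the sum is $Q$-orthogonal, and $Q$ is positive definite on $H_Y^1$. So $Q$ and $Q|_{\mathcal H}$ have the same index and kernel. By \eqref{MinEq}, the map $\xi\mapsto\xi|_Y/u_\nu$ identifies $Q|_{\mathcal H}$ with $\BE''$ on $H^{1/2}(Y)$. Restricting to smooth $f$ changes neither number, since smooth functions are dense and $\ker L$ consists of smooth functions.
\end{proof}

\section{Critical Points with $\eta\to0$}\label{EstSec}

\subsection{Set up}
In this section and the next, $Y$ is a critical point with $\eta\le\eta_0$. Constants depend only on the original $(M,g)$, and $o(1)$ refers to $\eta\to0$. In the rescaled metric,
\[
|A_0|\le\eta^{1/2},\qquad|\nabla^k\Rm|\le K_k\,\eta^{1+k/2},\qquad\operatorname{inj}(M)\ge c\,\eta^{-1/2}.
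\]
Define $\ell$ by $e^{-\sqrt2\ell}=\eta$. Then $\ell<\rho/\eps$, so the tube $\{|t|\le\ell\}$ is embedded. In it, $|t|$ equals the distance $d$ to $Y$, and $\eta\le Kh'(t)$. By \eqref{Riccati}, in the tube we have
\begin{equation}\label{Geom}
|A_t|\le2\eta^{1/2},\qquad|V_t|+|\partial_t^2g_t|\le K\eta,\qquad|\partial_t^2V_t|\le K\eta^2 .
\end{equation}
Fix an even cutoff $\zeta(t)$, with bounded derivatives, that equals $1$ for $|t|\le\ell-2$ and $0$ for $|t|\ge\ell-1$.

\subsection{Distance to the heteroclinic}
Estimates of the following type appear in \cite{WW,CM,MK}. We need a version that involves no derivatives of $A_Y$ and tracks the dependence on $\rho$.

\begin{proposition}\label{Apriori}
We have $|u|\ge c$ on $\{d\ge1/2\}$. On $\{|t|\le\ell-1\}$, the function $\phi=u-h(t)$ satisfies
\[
|\phi|+|\nabla\phi|\le K\eta,\qquad|H_t|\le K\eta(1+|t|).
\]
If $\Theta=\eta+|\nabla^2\phi|$ on this set and $\Theta=0$ elsewhere, then
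\begin{equation}\label{Mult}
\|\Theta\xi\|_{L^2}\le K\eta\|\xi\|_{H^1}\qquad\text{for all }\xi\in H^1(M).
\end{equation}
\end{proposition}

\begin{proof}
Define $\bar h=\zeta h+(1-\zeta)\operatorname{sgn}u$ and $\bar\phi=u-\bar h$ on $M$. Set
\[
\mathsf s=\|\bar\phi\|_{L^\infty},\qquad\Xi=\mathsf s+\|H_0\|_{L^\infty}+\eta .
\]

\emph{Step 1: $\Xi=o(1)$.} Let $d(x)\ge\ell$ and $R=\ell/2$. On $B_R(x)$ the function $\omega=(1-\operatorname{dist}(x,\cdot)^2/R^2)^2$ satisfies $\Delta\omega\ge-KR^{-2}\omega$. Hence $(1-KR^{-2})^{1/2}\omega$ is a subsolution, and comparison gives $|u(x)|\ge1-o(1)$. Now apply Lemma \ref{Barrier} to $|u|$ on each side of $Y$, with $T=\ell$ and $\alpha=\theta=K\eta^{1/2}$. Since $b\le K\ell\eta^{1/2}$, we get $\mathsf s=o(1)$. This proves the first assertion, and $\Xi=o(1)$ follows from \eqref{Geom}.

\emph{Step 2: $\Xi\le K(\mathsf s+\eta)$.} Since $|H_t-H_0|\le K\eta|t|$,
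\begin{equation}\label{phiEq}
\Delta\bar\phi-(u^2+u\bar h+\bar h^2-1)\bar\phi=-\zeta H_0h'+O(\eta).
\end{equation}
By interior estimates, on every unit ball,
\begin{equation}\label{W2p}
\|\bar\phi\|_{W^{2,4n}(B_1)}\le K\Xi .
\end{equation}
Take a unit ball centered at $y\in Y$. Let $U$ be the phase of $u$ and $P=|\nabla U|^2-1$. On this ball $U-t$ is $\bar\phi$ times a smooth function of $(t,\bar\phi)$. Hence $|P|\le K\|\bar\phi\|_{C^1}$ and $\|\nabla^2U\|_{L^{4n}}\le K(\eta^{1/2}+\Xi)$. Bochner's formula and \eqref{Phase} give
\[
\tfrac12\Delta P-\sqrt2\,u\langle\nabla U,\nabla P\rangle-(1-u^2)|\nabla U|^2P=|\nabla^2U|^2+\Ric(\nabla U,\nabla U).
\]
The $W^{2,2n}$ estimate for this equation yields $|\nabla P(y)|\le K(\|\bar\phi\|_{C^1}+\eta+\Xi^2)$. On $Y$ we have $0=\Delta U=U_{tt}+H_0U_t$, so $H_0=-P_t/(2|\nabla U|^2)$. By \eqref{W2p} and interpolation, $\|\bar\phi\|_{C^1}\le\delta\Xi+K_\delta\mathsf s$ for each $\delta>0$. Therefore
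\[
\|H_0\|_{L^\infty}\le K(\delta\Xi+K_\delta\mathsf s+\eta+\Xi^2).
\]
Choose $\delta$ small and use Step 1 to absorb the terms containing $\Xi$.

\emph{Step 3: $\mathsf s\le K\eta$.} Otherwise there is a sequence with $\eta\to0$ and $\eta/\mathsf s\to0$. Choose $x$ with $|\bar\phi(x)|=\mathsf s$. If $d(x)\to\infty$ along a subsequence, then at $x$ the coefficient in \eqref{phiEq} tends to $2$, while the right side is $o(\mathsf s)$ by Step 2. This contradicts $\bar\phi\Delta\bar\phi\le0$ at $x$.

So $d(x)$ is bounded. Take normal coordinates at the point of $Y$ nearest to $x$, chosen so that $t\to x_n$ in $C^2_{loc}$. By \eqref{W2p}, a subsequence of $\bar\phi/\mathsf s$ converges in $C^1_{loc}$ to a bounded function $\hat\phi\not\equiv0$ that vanishes on $\{x_n=0\}$. The functions $H_0/\mathsf s$ are bounded and constant along $\partial_t$. They subconverge weakly-$*$ to a function $\hat H(x')$ of the first $n-1$ variables, and
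\[
\big(\Delta-W''(h(x_n))\big)\hat\phi=-\hat H(x')h'(x_n).
\]
Let $\gamma(x')=\sigma^{-1}\int\hat\phi h'\,dx_n$. Integrating the equation against $h'$ gives $\Delta\gamma=-\hat H$ in distributions. So $\hat\phi-\gamma h'$ is a bounded solution of the homogeneous equation. Such solutions are constant multiples of $h'(x_n)$; see \cite[Lemma 6.1]{dPKW}, whose proof holds in every dimension. Thus $\hat\phi$ is $h'(x_n)$ times a function of $x'$. It vanishes on $\{x_n=0\}$, so it is zero, a contradiction.

We have shown $\Xi\le K\eta$. On $\{|t|\le\ell-1\}$, the difference $\phi-\bar\phi$ is $O(\eta)$ in $C^2$. The pointwise bounds now follow from \eqref{W2p} and \eqref{Geom}. For \eqref{Mult}, apply \eqref{W2p} and the H\"older and Sobolev inequalities on a cover by unit balls of bounded overlap.
\end{proof}

\begin{lemma}\label{Coercive}
We have $Q(\psi)\ge c\|\psi\|_{H^1}^2$ for all $\psi\in H_Y^1$.
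\end{lemma}

\begin{proof}
The one-dimensional Poincar\'e inequality gives $\int_{\{d\le1/2\}}\psi^2\le\frac14\int|\nabla\psi|^2$. By \eqref{Picone} and Proposition \ref{Apriori}, $\int_{\{d\ge1/2\}}\psi^2\le KQ(\psi)$. Combine these with $\int|\nabla\psi|^2\le Q(\psi)+\int\psi^2$.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{MainSec}

\subsection{Set up}
In the rescaled metric $\lambda_j\ge-K\eta$, and \eqref{MainEq} reads
\begin{equation}\label{Goal}
\Big|\BE''(f)-\sigma\sum m(\lambda_j)f_j^2\Big|\le K\eta\cM,\qquad\cM:=\sum\big(|m(\lambda_j)|+\eta\big)f_j^2 .
\end{equation}
By density we may assume that $f$ is a finite sum of eigenfunctions. We will construct an almost minimizer in \eqref{MinEq}, extending each eigenfunction with its own profile. The profiles are computed in \S\ref{ModelProof}.

\begin{lemma}\label{Model}
For $\lambda\ge-1$ there is an even function $\Phi_\lambda$, smooth on $[0,\infty)$, with $\Phi_\lambda(0)=1$ and
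\[
h'\Phi_\lambda''+2h''\Phi_\lambda'=\lambda h'\Phi_\lambda\quad(t\neq0),\qquad
\int_\R(h')^2\big((\Phi_\lambda')^2+\lambda\Phi_\lambda^2\big)=\sigma m(\lambda).
\]
With $\lambda_-=\max(-\lambda,0)$, for all $i\in\Z$,
\[
\int_i^{i+1}\Phi_\lambda^2\le Ke^{K\lambda_-|i|},\qquad
\int_i^{i+1}(\Phi_\lambda')^2+|\lambda|\Phi_\lambda^2\le K|m(\lambda)|e^{K\lambda_-|i|}.
\]
\end{lemma}

Define
\[
F(y,t)=\sum_jf_j\Phi_{\lambda_j}(t)e_j(y),\qquad G=\zeta F .
\]
Our test function is $u_tG$, whose trace on $Y$ is exactly $fu_\nu$. Both $F$ and $G$ are even in $t$. Let $\nabla_0$ be the gradient of the product metric $dt^2+g_0$. Integrals over subsets of $Y\times\R$ refer to this metric. Lemma \ref{Model} gives
\begin{gather}
h'(F_{tt}+\Delta_YF+V_0F)+2h''F_t=0\qquad(t\ne0),\label{F1}\\
\int_{Y\times\R}(h')^2\big(|\nabla_0F|^2-V_0F^2\big)=\sigma\sum m(\lambda_j)f_j^2,\label{F2}\\
\int_{Y\times[i,i+1]}|\nabla_0F|^2+\eta F^2\le Ke^{K\eta|i|}\cM .\label{F3}
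\end{gather}
For \eqref{F3} we used $\int_Y|\nabla^YF|^2=\sum\lambda_jf_j^2\Phi_{\lambda_j}^2+\int_YV_0F^2$ and $|V_0|\le K\eta$. The two metrics are comparable in the tube, and $h'\le K\eta$ on the support of $\zeta'$. Summing \eqref{F3} therefore gives
\begin{equation}\label{G}
\begin{gathered}
\int h'\big(|\nabla G|^2+\eta G^2\big)\le K\cM,\\
\|\nabla G\|_{L^2}^2+\|e^{-|t|/2}G\|_{H^1}^2\le\frac{K\cM}{\eta},\qquad
\|G\|_{H^1}^2\le\frac{K\ell\cM}\eta .
\end{gathered}
\end{equation}

On the support of $G$, Proposition \ref{Apriori} gives
\[
u_t=h'+\phi_t,\qquad|u_t|\le Kh',\qquad|\phi_t|+|\nabla^Tu|\le K\eta,\qquad|\nabla\phi_t|+|\Delta_tu|\le K\Theta .
\]
Integrate the first term of $\cE$ in \eqref{Lut} by parts on each $Y_t$. For $\xi$ supported in $\{|t|\le\ell-1\}$ we get
\begin{equation}\label{Ebound}
\Big|\int\cE\xi\Big|\le K\int\eta^{3/2}|\nabla^T\xi|+\eta(1+|t|)\Theta|\xi| .
\end{equation}

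\subsection{Energy of the test function}

\begin{lemma}\label{Energy}
$Q(u_tG)=\sigma\sum m(\lambda_j)f_j^2+O(\eta\cM)$.
\end{lemma}

\begin{proof}
By \eqref{GS1} and \eqref{Lut},
\[
Q(u_tG)=\int u_t^2\big(|\nabla G|^2-V_tG^2\big)-\int\cE u_tG^2 .
\]
By \eqref{Ebound}, \eqref{Mult} and \eqref{G}, the last integral is bounded in absolute value by
\[
K\int\eta^{3/2}h'|G||\nabla G|+\eta^{3/2}\Theta G^2+\eta e^{-|t|}\Theta G^2\le K\big(\eta+\ell\eta^{3/2}+\eta\big)\cM\le K\eta\cM .
\]
In the first integral, \eqref{Geom} and Proposition \ref{Apriori} give
\begin{align*}
u_t^2\,d\mathrm{vol}&=\big((h')^2+O(\eta h')\big)\,dt\,dA_Y,\\
|\nabla G|^2&=|\nabla_0G|^2-2tA_0(\nabla^YG,\nabla^YG)+O(\eta t^2)|\nabla G|^2,\\
V_t&=V_0+t\,(\partial_tV_t)|_{t=0}+O(\eta^2t^2).
\end{align*}
The first line uses that the volume factor $\exp\int_0^tH$ is $1+O(\eta(1+t^2))$. The two terms that are linear in $t$ integrate to zero against $(h')^2$, because $G$ is even. By \eqref{G}, the remainders contribute $O(\eta\cM)$. We are left with
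\[
\int_{Y\times\R}(h')^2\big(|\nabla_0G|^2-V_0G^2\big).
\]
This differs from \eqref{F2} only on $\{|t|\ge\ell-2\}$, where $(h')^2\le K\eta^2e^{-2\sqrt2(|t|-\ell)}$. By \eqref{F3}, the difference is at most $K\eta^2\cdot\cM/\eta$.
\end{proof}

\subsection{Almost minimality}

\begin{lemma}\label{Cross}
$|Q(u_tG,\psi)|\le K(\eta\cM)^{1/2}\|\psi\|_{H^1}$ for all $\psi\in H_Y^1$.
\end{lemma}

\begin{proof}
Normalize $\|\psi\|_{H^1}=1$. By \eqref{GS2}, $Q(u_tG,\psi)=I_1+I_2-I_3-I_4$, where
\begin{align*}
I_1&=\int h'\langle\nabla G,\nabla\psi\rangle-h''G_t\psi,&
I_2&=\int\langle\nabla G,\,\phi_t\nabla\psi-\psi\nabla\phi_t\rangle,\\
I_3&=\int V_tu_tG\psi,&
I_4&=\int\cE G\psi .
\end{align*}
By \eqref{Mult} and \eqref{Ebound},
\[
|I_2|\le K\eta\|\nabla G\|_{L^2},\qquad|I_3|\le K\eta\|h'G\|_{L^2},\qquad|I_4|\le K(\eta^{3/2}+\ell\eta^2)\|G\|_{H^1}.
\]
By \eqref{G}, each of these is at most $K(\eta\cM)^{1/2}$.

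In $I_1$, replace the metric by the product metric. Since $g_t-g_0=O(\eta^{1/2}|t|)$, the error is at most $K\eta^{1/2}\|th'\nabla G\|_{L^2}\le K(\eta\cM)^{1/2}$. Then integrate by parts on each side of $Y$. There is no boundary term, since $\psi|_Y=0$. We obtain the integral of $-\psi$ against
\[
h'(G_{tt}+\Delta_YG)+2h''G_t=-h'V_0G+(h'\zeta''+2h''\zeta')F+2h'\zeta'F_t,
\]
where we used \eqref{F1}. By \eqref{F3}, this function has $L^2$ norm at most $K\eta(\cM/\eta)^{1/2}$.
\end{proof}

By Lemmas \ref{Coercive} and \ref{Cross}, every $\psi\in H_Y^1$ satisfies
\[
Q(u_tG+\psi)\ge Q(u_tG)-K(\eta\cM)^{1/2}\|\psi\|_{H^1}+c\|\psi\|_{H^1}^2\ge Q(u_tG)-K\eta\cM .
\]
So \eqref{MinEq} gives $Q(u_tG)-K\eta\cM\le\BE''(f)\le Q(u_tG)$. Together with Lemma \ref{Energy}, this proves \eqref{Goal} and hence Theorem \ref{Main}. \qed

\section{Applications and Sharpness of the Formula}\label{AppSec}

In this section we return to the original metric.

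\subsection{Rates and index bounds}

\begin{proof}[Proof of Corollary \ref{Rates}]
The hypotheses give $\eta\le K\eps^2$. For $x\ge-1$, \eqref{defm} gives
\[
|m(x)|\le K|x|,\qquad|m(x)-x|\le K\min(|x|,x^2)\le K|x|^s,\qquad m(x)\le x .
\]
Apply these with $x=\eps^2\lambda_j$. The first inequality and Theorem \ref{Main} give \eqref{R1}. The other two then give \eqref{R2} and \eqref{R3}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Window}]
By Theorem \ref{Main}, $\eps^2\BE_\eps''$ lies between the diagonal forms with entries $\sigma m(x_j)\pm K\eta(|m(x_j)|+\eta)$, where $x_j=\eps^2\lambda_j$. The number $m(x)$ has the sign of $x$, and $|m(x)|\ge c\min(|x|,1)$. So both entries have the sign of $x_j$ once $|x_j|$ exceeds a large multiple of $\eta^2$. Now apply the min-max principle and Theorem \ref{Index}.
\end{proof}

\subsection{Proof of Proposition \ref{Sharp}}
(1) By Proposition \ref{MinProp}, $\BE_\eps''(e_j)=O(\lambda_j^{1/2})$ as $j\to\infty$, whereas $D^2A(e_j)=\lambda_j$.

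(2) Let $M=T^{n-1}\times(\R/4\Z)$ with metric $dx^2+e^{2\beta(x)/(n-1)}g_{\mathrm{flat}}$. Here $\beta$ is smooth, even and $2$-periodic, and $\beta(x)=-x^4$ for $|x|\le1/2$. Let $Y=\{x=0\}\cup\{x=2\}$. The reflection $x\mapsto-x$ fixes $Y$ and exchanges its sides. By uniqueness of $u^\pm$, the hypersurface $Y$ is critical and $u$ depends only on $x$. Near $Y$ we have $H_t=-4t^3$, $V_t=12t^2$ and $\cE=0$. In particular, $J_Y=\Delta_Y$.

Take a fixed cutoff $\omega(t)$ that is supported in $|t|\le1/2$ and equals $1$ for $|t|\le1/4$. By \eqref{MinEq}, \eqref{GS1} and \eqref{Lut},
\[
\BE_\eps''(1)\le\eps\int u_t^2\big((\omega')^2-12t^2\omega^2\big).
\]
Where $|u|\ge2/3$ we have $\eps^2\Delta(1-|u|)\ge1-|u|$, so $u_t=O(e^{-c/\eps})$ on the support of $\omega'$. By Proposition \ref{Apriori}, $u_t\ge c/\eps$ for $|t|\le\eps$. Hence $\BE_\eps''(1)\le-c\eps^2$.

Next take $\eps=\lambda_j^{-1/2}$ with $j$ large. Since $m(1)<1$, \eqref{R1} gives
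\[
\sigma D^2A(e_j)-\BE_\eps''(e_j)\ge c\eps^{-2}\ge c\,\eps^{2s-2}\|e_j\|_{H^s}^2 .
\]

(3) Again $Y$ is critical by reflection, and $u$ depends on one variable $x$. Rescale, and let $r=\rho/\eps$. We may assume that $u>0$ on $(0,2r)$, so that $u''(0)=u'(r)=0$. On $[0,r]$ take $\xi=u'+\mu\psi$ with $\psi=(x-r+1)_+$. Extend $\xi$ by even reflections, so that $\xi=u_\nu$ on $Y$. Per unit area, the interval $[0,r]$ contributes
\[
Q(u')=0,\qquad Q(u',\psi)=u''(r),\qquad Q(\psi)\le2 .
\]
With $\mu=-u''(r)/2$, its contribution to $Q(\xi)$ is at most $-u''(r)^2/2$. For large $r$, comparison gives $1/2\le u(r)\le h(r)$. Hence $|u''(r)|=u(r)(1-u(r)^2)\ge ce^{-\sqrt2r}$. Apply \eqref{MinEq} and scale back. \qed

\section{Rigidity of Stable Critical Points in $M^3$}\label{RigSec}

We compare $u$ with solutions whose only interface is $Y$. These are defined on the normal bundle of $Y$, so other sheets of the nodal set cause no difficulty. Stability then shows that a tube about $Y$ is nearly flat. This lets us lengthen the tube indefinitely, with $\eps$ fixed.

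\subsection{Set up}
Assume the hypotheses of Theorem \ref{Rigidity} and rescale, so that
\[
|\nabla^k\Rm|\le K_k\eps^{2+k},\qquad|A_0|\le\Lambda\eps,\qquad\Area(Y)\le\Lambda\eps^{-2}.
\]
Take $\nu=\nabla u/|\nabla u|$. Stability gives a function $\Psi>0$ on $M$ with $L\Psi=-\mu\Psi$ for a constant $0\le\mu\le2$. It is the first eigenfunction if $M$ is closed. Otherwise it exists with $\mu=0$ by \cite[Theorem 1]{FCS}.

Let $a(t)=\max_Y\max(|A_t|,|A_{-t}|)$. Let $T$ be the supremum of all $\tau$ such that the normal exponential map is an immersion on $Y\times[-\tau,\tau]$ and
\begin{equation}\label{Cont}
\max_{[0,\tau]}a\le(\Lambda+1)\eps,\qquad\int_0^\tau a\le1 .
\end{equation}
By \eqref{Riccati}, $T\ge c/\eps$. If $T<\infty$, there is no focal point at $|t|=T$, because $a$ is bounded. So in that case \eqref{Cont} holds for $\tau=T$, with equality in one of the two places.

Set $\tau=T$ if $T<\infty$, and let $\tau\ge1/\eps$ be arbitrary otherwise. Put $r=\eps^{-1/2}$. Below, constants depend only on the original $(M,g)$ and on $\Lambda$. The symbol $o(1)$ refers to $\eps\to0$ and is uniform in $u$, $Y$ and $\tau$.

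Pull back $g$, $u$ and $\Psi$ to $Y\times[-\tau,\tau]=N^+\cup N^-$, where $N^\pm=\{\pm t\ge0\}$. Let $\tu^\pm$ solve \eqref{AC1} on $N^\pm$ with
\[
\tu^\pm=0\text{ on }Y,\qquad\tu^\pm=1\text{ at }|t|=\tau,\qquad0<\tu^\pm<1\text{ in between}.
\]
These exist because $0$ is a subsolution and $1$ is a supersolution. Comparison with $u$ and with $-u$ gives $|u|\le\tu^\pm$. Apply Lemma \ref{Barrier} with $\alpha=2a$. It gives $\tu^\pm=h(|t|)+o(1)$ on bounded ranges of $t$, and
\begin{equation}\label{Tail}
c\,e^{-\sqrt2|t|}\le1-\tu^\pm\le Ke^{-\sqrt2|t|}\qquad\text{for }|t|\le\tau-1 .
\end{equation}
We state results on $N^+$, writing $\tu=\tu^+$ and $U=h^{-1}(\tu)$. The same statements hold on $N^-$ after reversing $t$.

\begin{lemma}\label{Blow}
In normal coordinates at points of $Y$, with $\partial_{x_3}=\nu$ at the origin, $u\to h(x_3)$ in $C^\infty_{loc}$ as $\eps\to0$. On $Y$ we have $\partial_t\log\Psi=o(1)$. On $\{0\le t\le\tau-r\}$,
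\[
|U-t|\le K,\qquad|\nabla U-\partial_t|=o(1),\qquad|\nabla^kU|\le K_k\quad(k\ge1).
\]
Neither the area bound nor the sign of $\chi(Y)$ is used here.
\end{lemma}

\begin{proof}
It suffices to identify subsequential limits along an arbitrary sequence of examples and base points with $\eps\to0$.

First take base points on $Y$. Then $t\to x_3$ in $C^2_{loc}$, and $u$ converges smoothly to a function $\hat u$ with $|\hat u|\le|h(x_3)|$. By Harnack's inequality, the normalized $\Psi$ converge to some $\hat\Psi>0$ with
\begin{equation}\label{Psihat}
\Delta\hat\Psi=\big(W''(\hat u)-\hat\mu\big)\hat\Psi\le W''(h)\hat\Psi .
\end{equation}
We now use the Liouville argument of \cite{AC}. The quotient $\omega=\hat\Psi/h'$ satisfies $\dv((h')^2\nabla\omega)\le0$. Testing with $\xi^2/\omega$ gives
\[
\int(h')^2\xi^2|\nabla\log\omega|^2\le4\int(h')^2|\nabla\xi|^2 .
\]
Since $\int_{B_R}(h')^2\le KR^2$, a logarithmic cutoff shows that $\omega$ is constant. Hence $\partial_t\log\Psi\to0$ on $Y$, and equality holds in \eqref{Psihat}. This forces $\hat u^2=h^2$, so $\hat u=h(x_3)$ by our choice of $\nu$. In particular, $Y$ converges smoothly to a plane. By boundary Schauder estimates, $\tu\to h(x_3)$ smoothly up to the boundary. This proves the claims about $U$ on bounded ranges of $t$.

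Next take base points $x$ with $t(x)\to\infty$ and $t(x)\le\tau-r$. We have $\Delta(1-\tu)=\tu(1+\tu)(1-\tu)$. By \eqref{Tail}, the functions $e^{\sqrt2t(x)}(1-\tu)$ converge smoothly to an entire solution of $\Delta z=2z$ of the form $z=\omega e^{-\sqrt2x_3}$, with $c\le\omega\le K$. Then $\Delta\omega=2\sqrt2\,\partial_3\omega$. So the Fourier transform of $\omega$ is supported at the origin, and the bounded function $\omega$ is constant. Since $\sqrt2\,U=\log(1+\tu)-\log(1-\tu)$, we get $U-U(x)\to x_3$ smoothly. The same formula and \eqref{Tail} give $|U-t|\le K$.
\end{proof}

Write $w=|\nabla U|$ and $q=h'(U)$, so that $|\nabla\tu|=qw$. In this section $\zeta=\zeta(U)$ is a cutoff with bounded derivative that equals $1$ for $U\le\tau-2r$ and $0$ for $U\ge\tau-2r+1$. Our test function is
\[
\xi=\xi^+=\zeta\,q\sqrt w,
\]
extended by zero to $t>\tau-r$. The power $\sqrt w$ is chosen so that the coarea formula produces the unweighted integral of the Gauss curvature. Define $\xi^-$ in the same way, and set
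\begin{gather*}
\tilde Q^\pm=\int_{N^\pm}|\nabla\xi^\pm|^2+W''(\tu^\pm)(\xi^\pm)^2,\qquad\cT=e^{-2\sqrt2(\tau-2r)}\Area(Y),\\
j^\pm=\big(|\nabla\tu^\pm|-u_t\big)\big|_Y\ge0,\qquad I=\int_Y(j^++j^-).
\end{gather*}
On $Y$ we have $(\xi^\pm)^2=h'(0)(u_t+j^\pm)$, and so
\begin{equation}\label{Jump}
\int_Y\big|(\xi^+)^2-(\xi^-)^2\big|\le I .
\end{equation}

\subsection{Lower bound from stability}
The two test functions need not agree on $Y$. The inequality $W''(u)\le W''(\tu^\pm)$ more than pays for the mismatch.

\begin{lemma}\label{Lower}
$\tilde Q^++\tilde Q^-\ge cI$.
\end{lemma}

\begin{proof}
We have $W''(\tu)\ge\Delta\Psi/\Psi+3(\tu^2-u^2)$. Integrating by parts,
\[
\tilde Q^+\ge\int_{N^+}\Psi^2|\nabla(\xi/\Psi)|^2-\int_Y\xi^2\,\partial_t\log\Psi+3\int_{N^+}(\tu^2-u^2)\xi^2 .
\]
On $N^-$ the boundary term has the opposite sign. By \eqref{Jump} and Lemma \ref{Blow}, the two boundary terms sum to $o(1)I$.

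Let $z=\tu-u\ge0$, so that $|\Delta z|\le2z$. Set $Z_0(t)=\int_{Y_t}z$ and $Z_1(t)=\int_{Y_t}z_t$. Then
\[
|Z_1'|\le2Z_0,\qquad|Z_0'-Z_1|\le K\eps Z_0,\qquad Z_0(0)=0,\qquad Z_1(0)=\int_Yj^+ .
\]
By Gr\"onwall's inequality, $Z_0(t)\ge\frac t2\int_Yj^+$ on a fixed interval $[0,t_0]$. On that interval $\tu+u\ge ct$ and $\xi\ge c$, by Lemma \ref{Blow}. Thus $\int_{N^+}(\tu^2-u^2)\xi^2\ge c\int_Yj^+$. The same holds on $N^-$, and the lemma follows.
\end{proof}

\subsection{Upper bound from Gauss--Bonnet}

\begin{lemma}\label{Upper}
$\displaystyle\tilde Q^+\le\int_YH_0\,\xi^2-c\int_{N^+}\xi^2\big(|\nabla^2U|^2+S\big)+K\cT$.
\end{lemma}

\begin{proof}
Write $[X]=\int_{N^+}\xi^2X$. By Lemma \ref{Blow}, the level sets of $U$ in the support of $\xi$ are graphs over $Y$. Let $\mathbf n=\nabla U/w$ be their normal and $\nabla'$ their tangential gradient. Let $B$, $\mathsf H$ and $\mathsf K$ be their second fundamental form, mean curvature and Gauss curvature. With $p=\partial_{\mathbf n}\log w$,
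\begin{equation}\label{Hess}
|\nabla^2U|^2=w^2\big(|B|^2+2|\nabla'\log w|^2+p^2\big).
\end{equation}
Let $v=|\nabla\tu|$. Bochner's formula and the Gauss equation give
\begin{align*}
v^{-1}\big(\Delta v-W''(\tu)v\big)&=|\nabla'\log w|^2+|B|^2+\Ric(\mathbf n,\mathbf n)\\
&=|\nabla'\log w|^2+\tfrac12\big(S+|B|^2+\mathsf H^2\big)-\mathsf K .
\end{align*}
Now $\xi=vG$ with $G=\zeta w^{-1/2}$. On $N^+$, the identity \eqref{GS1} acquires the boundary term $-\int_YG^2vv_t$. This equals $\int_YH_0\xi^2$, because $\tu_{tt}=-H_0\tu_t$ on $Y$. Also
\[
v^2|\nabla G|^2\le\tfrac13\xi^2\big(p^2+|\nabla'\log w|^2\big)+4q^2w|\nabla\zeta|^2 .
\]
By \eqref{Cont}, the areas of the $Y_t$ are comparable to that of $Y$. So the integral of $q^2$ over the support of $\nabla\zeta$ is at most $K\cT$. By the coarea formula and Gauss--Bonnet,
\[
[\mathsf K]=2\pi\chi(Y)\int_0^\infty\zeta^2(h')^2\le0 .
\]
Altogether,
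\begin{equation}\label{Half}
\tilde Q^+\le\int_YH_0\xi^2+\tfrac13[p^2]-\tfrac12[\mathsf H^2]-\tfrac12\big[S+|B|^2+|\nabla'\log w|^2\big]+K\cT .
\end{equation}

It remains to control $p$ by $\mathsf H$. Let $\delta=w-1=o(1)$. By \eqref{Phase},
\begin{equation}\label{Hp}
\mathsf H+p=\Delta U/w=\big(2\sqrt2+o(1)\big)\,\tu\,\delta .
\end{equation}
Since $\nabla\tu=q\nabla U$ and $\nabla q=-\sqrt2\,\tu q\nabla U$,
\[
\frac{\dv(\tu q^2\delta^2\nabla U)}{q^2w}=(q-2\sqrt2\,\tu^2)\delta^2+2\tu\,\delta p+o(1)(\delta^2+p^2).
\]
Multiply by $2\sqrt2$ and add $\mathsf H^2$, expanded by means of \eqref{Hp}. The cross terms cancel, leaving
\[
\mathsf H^2+2\sqrt2\,\frac{\dv(\tu q^2\delta^2\nabla U)}{q^2w}=p^2+2(1-\tu^2)\delta^2+o(1)(\delta^2+p^2).
\]
The vector field vanishes on $Y$. Integrating against $\xi^2=\zeta^2q^2w$ therefore gives
\begin{equation}\label{Hardy}
\big[p^2+2(1-\tu^2)\delta^2\big]\le[\mathsf H^2]+o(1)[\delta^2+p^2]+K\cT .
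\end{equation}
By \eqref{Hp}, $\tu^2\delta^2\le\frac13(\mathsf H^2+p^2)$. With \eqref{Hardy}, this gives $[\delta^2+p^2]\le2[\mathsf H^2]+K\cT$. Substituting back into \eqref{Hardy},
\[
[p^2]\le(1+o(1))[\mathsf H^2]+K\cT .
\]
Since $\frac13<\frac12$, the lemma follows from \eqref{Half} and \eqref{Hess}.
\end{proof}

\subsection{Proof of Theorem \ref{Rigidity}}
Add Lemma \ref{Upper} to its counterpart on $N^-$, in which $H_0$ appears with the opposite sign. By \eqref{Jump}, the boundary terms sum to at most $K\eps I$. Lemma \ref{Lower} then gives
\begin{equation}\label{Key}
I+\sum_\pm\int_{N^\pm}(\xi^\pm)^2\big(|\nabla^2U^\pm|^2+S\big)\le K\cT .
\end{equation}

Let $x\in N^+$ with $t=t(x)\le\tau-3r$. Then $\tau-2r-t\ge(\tau-t)/3\ge r$, and $\xi^2\ge ce^{-2\sqrt2t}$ on $B_1(x)\cap N^+$. By \eqref{Key} and the area bound,
\[
\int_{B_1(x)\cap N^+}|\nabla^2U|^2+S\le K\eps^{-2}e^{-2\sqrt2(\tau-2r-t)}\le Ke^{-c(\tau-t)} .
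\]
Recall that $S\ge0$. Interpolating with the uniform bounds on the derivatives of $U$ and $S$, we get, for a smaller $c$,
\[
|\nabla^2U|+|\nabla^3U|+S\le Ke^{-c(\tau-t)}\qquad\text{at }x .
\]
By the Ricci identity, $|\Rm(\cdot,\cdot)\nabla U|\le K|\nabla^3U|$. In dimension three, the only other component of $\Rm$ is the sectional curvature of $(\nabla U)^\perp$, and it is determined by these components and $S$. Also $A_0$ is the restriction of $\nabla^2U/w$ to $TY$. Arguing in the same way on $N^-$, we find
\[
|\Rm|\le Ke^{-c(\tau-|t|)}\quad\text{for }|t|\le\tau-3r,\qquad a(0)\le Ke^{-c\tau}.
\]
Now use \eqref{Riccati}, Gr\"onwall's inequality and $\int a\le1$. This gives
\begin{equation}\label{Flat}
a(|t|)+|\Rm|\le Ke^{-c(\tau-|t|)}\qquad\text{for }|t|\le\tau-3r .
\end{equation}
On the remaining interval $[\tau-3r,\tau]$, \eqref{Riccati} gives $a\le Ke^{-cr}+K\eps^2r$. Hence
\[
\max_{[0,\tau]}a\le K\eps^{3/2},\qquad\int_0^\tau a\le K\eps .
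\]
For small $\eps$, both inequalities in \eqref{Cont} are therefore strict. We conclude that $T=\infty$.

Keep $\eps$ fixed and let $\tau\to\infty$. By \eqref{Flat}, the pulled back metric on $Y\times\R$ is a flat product. It is complete, so the normal exponential map is a covering of $M$. Lemma \ref{Barrier} now applies with $\theta=0$ and gives
\[
h(|t|)\le\tu^\pm\le h(|t|)/h(\tau).
\]
Thus $|u|\le h(|t|)$, and $0\le h'(0)-u_t\le j^\pm$ on $Y$. By \eqref{Key}, $I\to0$, so $u_t=h'(0)$ on $Y$. The Hopf lemma, applied on each side of $Y$, gives $u=h(t)$. Finally, every preimage of a point of $Y$ lies in $\{u=0\}=Y\times\{0\}$. So the covering has degree one and is an isometry. \qed

\begin{proof}[Proof of Corollary \ref{Spheres}]
By Theorem \ref{Index}, the associated solution $u$ is stable. By \cite[Theorem 1.3]{CM}, for small $\eps$ the nodal set of a stable solution with energy at most $E_0$ on a closed $3$-manifold satisfies $|A_Y|\le\Lambda(M,g,E_0)$. So Lemma \ref{Blow} applies to each component of $Y$. In the original metric, it shows that a ball of radius $\eps$ centered on $Y$ contains energy at least $c\eps^2$ and meets $Y$ in area at most $K\eps^2$. A covering argument gives $\Area(Y)\le KE_0$. Since $M$ is compact, Theorem \ref{Rigidity} shows that every component of $Y$ has positive Euler characteristic. Each component is two-sided in an oriented manifold, so it is a sphere.
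\end{proof}

\section{Appendix}\label{Appendix}

\subsection{Proof of Lemma \ref{Barrier}}\label{BarrierProof}
Let $\gamma_0(t)=\int_t^Te^{t-s}\alpha(s)\,ds$. Then $0\le\gamma_0\le\theta$, $\gamma_0'=\gamma_0-\alpha$ and $\int_0^T\gamma_0\le\int_0^T\alpha$. Set
\[
\gamma=2\gamma_0+2\theta e^{2-t}\le17\theta<\tfrac12,\qquad b(t)=\int_0^t\gamma .
\]
The stated bounds on $b$ follow. For $\beta=t\pm b\ge t/2$,
\[
\Delta h(\beta)-W'(h(\beta))=h'(\beta)\Big(\beta''+H_t\beta'-\sqrt2\,h(\beta)\big((\beta')^2-1\big)\Big).
\]
After multiplication by $\pm1$, the last factor is at most
\[
\gamma'+2\alpha-2h(t/2)\gamma\le2\gamma_0\big(1-2h(t/2)\big)-2\theta e^{2-t}\le0 .
\]
Here we used $\gamma_0\le\theta$ for $t\le2$, and $h(1)>1/2$ for $t\ge2$. So $h(t+b)$ is a supersolution and $h(t-b)$ is a subsolution. They remain so after multiplication by a constant that is at least $1$, respectively in $[0,1]$. The comparison principle finishes the proof. \qed

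\subsection{Proof of Lemma \ref{Model}}\label{ModelProof}
Let $k=\sqrt{4+2\lambda}$ and $P_k(x)=3x^2+3kx+k^2-1$. This polynomial satisfies
\[
(1-x^2)P_k''-2(x+k)P_k'+6P_k=0 .
\]
It follows that $\psi=e^{-kt/\sqrt2}P_k(h(t))$, the classical P\"oschl--Teller solution, satisfies $\psi''=(W''(h)+\lambda)\psi$. For $t\ge0$ let $\Phi_\lambda$ be the multiple of $\psi/h'$ with $\Phi_\lambda(0)=1$, and extend it evenly. Then $\Phi_\lambda$ solves the stated equation. Since $h''(0)=0$ and $2h'(0)^2=1$, integration by parts gives
\[
\int_\R(h')^2\big((\Phi_\lambda')^2+\lambda\Phi_\lambda^2\big)=-\frac{\psi'(0)}{\psi(0)}=\frac{k(k^2-4)}{\sqrt2\,(k^2-1)}=\sigma m(\lambda).
\]
Put $\kappa=k-2$. Using $e^{-\sqrt2t}=(1-h)/(1+h)$, we have for $t\ge0$
\[
\Phi_\lambda(t)=e^{-\kappa t/\sqrt2}R_k(h(t)),\qquad R_k(x)=\frac{P_k(x)}{(k^2-1)(1+x)^2}.
\]
The functions $R_k$ are bounded in $C^1([0,1])$ for $k\ge\sqrt2$, they depend smoothly on $k$, and $R_2\equiv1$. Therefore
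\[
|\Phi_\lambda|\le Ke^{-\kappa|t|/\sqrt2},\qquad|\Phi_\lambda'|\le K|\kappa|e^{-\kappa|t|/\sqrt2}.
\]
For $|\lambda|\le1$, both $\kappa$ and $m(\lambda)$ are comparable to $\lambda$. For $\lambda\ge1$, both are comparable to $\sqrt\lambda$, and $\int_\R e^{-\sqrt2\kappa|t|}\,dt\le K/\kappa$. The bounds on unit intervals follow in both cases. \qed

\end{document}
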